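\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\binomvert}[2]{\genfrac{\vert}{\vert}{0pt}{}{#1}{#2}}

\begin{document}

\title{Ordinary Generating Functions for a Class of Linear Recurrences:
Differential Transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the nature of the ordinary generating function of the row
polynomials of the Graham--Knuth--Patashnik recurrence, whenever the four
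coefficients of $n$ and $k$ in the recurrence are real. At every value of the
row variable, either this series is D-finite, or it satisfies no algebraic
differential equation, even with convergent series as coefficients. This
proves the conjecture of Pak and Yeliussizov for the family. We also prove the
conjecture for all exponential generating functions that satisfy an autonomous
equation of first order. In particular, the series $\sum n^{n-1}t^n$ of
labeled rooted trees is differentially transcendental, which answers a
question of Bostan, Di Vizio and Raschel. The proofs use no difference
equation; they rest on the geometry of a flat surface attached to the
recurrence.
\end{abstract}

\section{Introduction}\label{sec.intro}

Problem~6.94 of \emph{Concrete Mathematics}, by Graham, Knuth and Patashnik
\cite{GKP}, asks for a general theory of the arrays defined by
$\binomvert0k=\delta_{k0}$ and
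\begin{equation}\label{eq.gkp}
\binomvert nk=(\alpha n+\beta k+\gamma)\binomvert{n-1}{k}
 +(\alpha' n+\beta' k+\gamma')\binomvert{n-1}{k-1}.
\end{equation}
The row polynomials $P_n(x)=\sum_k\binomvert nk x^k$ satisfy
\begin{equation}\label{eq.rows}
P_{n+1}=(nA+C)P_n+BP_n',
\end{equation}
where $A=\alpha+\alpha'x$, $B=x(\beta+\beta'x)$ and
$C=\alpha+\gamma+(\alpha'+\beta'+\gamma')x$. Throughout the paper,
\[
F(y)=\sum_{n\ge0}a_n\frac{y^n}{n!},\qquad f(t)=\sum_{n\ge0}a_nt^n
\]
denote the exponential and the ordinary generating function (EGF and OGF) of
one and the same sequence. Our main case is $a_n=P_n(x)$ with $x$ fixed.

Barbero, Salas and Villase\~nor \cite{BSV} computed the EGF for all values of
the parameters. We use their division into Type~I ($\beta\beta'\ne0$), Type~II
($\beta\ne0=\beta'$), Type~III ($\beta=0\ne\beta'$) and Type~IV
($\beta=\beta'=0$). Less is known about the OGF. Salas and Sokal \cite{SS}
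determined when it has a Stieltjes continued fraction with polynomial
coefficients. Here we ask when it satisfies a differential equation.

A series is \emph{D-algebraic} over a differential field if it satisfies a
nontrivial algebraic differential equation with coefficients in that field. It
is \emph{D-finite} if it satisfies a linear one over $\C(t)$; this holds for
$f$ if and only if it holds for $F$. Let $\K=\C(\{t\})$ be the field of
convergent Laurent series. As in \cite{BDR}, we call a series \emph{strongly
D-transcendental} if it is not D-algebraic over $\K$. The EGF of
\eqref{eq.rows} is always D-algebraic (see Section~\ref{sec.ogf}), so our
question falls under the following conjecture
\cite[Open Problem~2.4]{Pak}.

\begin{conjecture}[Pak--Yeliussizov]\label{conj.PY}
If the OGF and the EGF of a sequence are both D-algebraic over the field of
rational functions, then they are D-finite.
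\end{conjecture}

The conjecture grew out of Klazar's theorem \cite{Klazar} that the OGF of the
Bell numbers is strongly D-transcendental. Bostan, Di Vizio and Raschel
\cite{BDR} extended that theorem to the Bernoulli, Euler, Fubini and related
polynomials. Their method, like the theorem of Adamczewski, Dreyfus and
Hardouin \cite{ADH}, needs a linear functional equation for $f$ under
$t\mapsto t/(1+t)$. Such an equation is available when $F$ satisfies a linear
differential equation over $\C(e^y)$. They single out the series
$\sum n^{n-1}t^n$, and a list of ``logarithmic'' Sheffer families, as examples
for which no method was known. They also ask whether the conjecture might
extend to $\K$.

Our main result is the following.

\begin{theorem}\label{theo.main}
Let $\alpha,\beta,\alpha',\beta'\in\R$ and $\gamma,\gamma',x\in\C$, and let
$a_n=P_n(x)$. Then $f$ is strongly D-transcendental, unless
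\begin{itemize}
\item[(a)] $F'/F$ is an algebraic function of $y$; or
\item[(b)] $F$ is a finite linear combination of exponentials $e^{ay}$; or
\item[(c)] for some $c\in\C$, $F$ is a finite linear combination of functions
$(y-c)^a\log^k(y-c)$, with $a\in\C$ and $k\in\Z_{\ge0}$.
\end{itemize}
In these three cases $F$ and $f$ are D-finite.
\end{theorem}

The same argument applies to a second class, which contains the elliptic
functions and the EGF's of increasing trees with bounded degrees.

\begin{theorem}\label{theo.auto}
Let $F\in\C[[y]]$ satisfy $Q(F,F')=0$ for a nonzero polynomial $Q$ with
constant coefficients. Then $f$ is strongly D-transcendental, unless $F$ is
algebraic or a finite linear combination of exponentials.
\end{theorem}

Thus Conjecture~\ref{conj.PY} holds for both classes, even when the equation
for $f$ has coefficients in $\K$.

\begin{corollary}\label{coro.trees}
The series $\sum_{n\ge1}n^{n-1}t^n$ is strongly D-transcendental.
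\end{corollary}

\noindent\textbf{Remarks:}
1. The proof extends $F$ to a flat surface with cone points. A differential
equation for $f$ forces the operators that describe the singularities of $F$
to generate a small Lie algebra. Two arithmetic arguments, one using
Kronecker's theorem and one using reduction modulo primes, then show that the
singularities of $F$ lie over finitely many values of $y$
(Theorem~\ref{theo.sing}). This is the main new step.

2. These operators are \'Ecalle's alien derivations, and the observation that
they produce solutions of the linearized equation is his \cite{Ecalle,MS}. We
construct from scratch the little that we need. The jump formula of
Lemma~\ref{lem.jump} is familiar from saddle-point integrals \cite{BerryHowls}.
Stokes phenomena were used to prove transcendence over convergent series, in a
different setting, by Rolin, Sanz and Sch\"afke \cite{RSS}.

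3. We use the reality of $\alpha,\beta,\alpha',\beta'$ to get a Euclidean
metric. Nonreal values are not treated, and we do not prove
Conjecture~\ref{conj.PY} for arbitrary sequences.

\medskip
Section~\ref{sec.alg} sets up the algebraic tools, and Section~\ref{sec.flat}
applies them to flat surfaces and proves Theorem~\ref{theo.auto}.
Section~\ref{sec.ogf} proves Theorem~\ref{theo.main}, one type at a time.
Appendix~\ref{sec.cases} treats trees, the classical arrays listed in
\cite{BSV}, the logarithmic families of \cite{BDR}, and the entire function
$\sum z^n/n^n$.

\section{Singularities and differential equations}\label{sec.alg}

\subsection{The convolution field}

Let $\LL_\varepsilon$ be the part $0<|y|<\varepsilon$ of the Riemann surface
of the logarithm. Let $\mathcal C$ be the space of germs of functions that are
holomorphic on some $\LL_\varepsilon$ and bounded on every subset where
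$\arg y$ is bounded. We multiply germs by convolution:
\[
(\phi*\psi)(y)=\int_0^y\phi(s)\psi(y-s)\,ds .
\]
Titchmarsh's theorem \cite{Titchmarsh} says that if the convolution of two
integrable functions vanishes on $[0,\varepsilon]$, then one of them vanishes
almost everywhere on $[0,\varepsilon/2]$. Hence $\mathcal C$ has no zero
divisors, and it has a field of fractions $\mathcal K\supset\C$. The formulas
\[
\partial\phi=-y\phi,\qquad(\rho\phi)(y)=\phi(e^{2\pi i}y)
\]
define a derivation and an automorphism of $\mathcal K$, and these commute. An
element $\phi$ is \emph{$\rho$-finite} if the $\rho^j\phi$, $j\in\Z$, span a
finite-dimensional space over $\C$.

Put $z=1/t$ and $\tilde f=tf=\sum a_nz^{-n-1}$. The Borel map
$\tilde f\mapsto F$ turns products into convolutions and $d/dz$ into
$\partial$. It sends convergent series to entire functions of exponential
type. It therefore identifies $\K$ with a differential subfield of
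$\mathcal K$, fixed by $\rho$. We call an element of $(\mathcal K,\partial)$
\emph{$\partial$-algebraic} if it is D-algebraic over $\K$. Such elements form
a field. If $F$ converges, then \emph{$f$ is D-algebraic over $\K$ if and only
if $F$ is $\partial$-algebraic.}

Let $\mathcal E$ be the group algebra spanned over $\C$ by the symbols
$e^{-\omega z}$, $\omega\in\C$. We say that $e^{-\omega z}\phi$ has
\emph{weight} $\omega$, and we extend $\partial$ to
$\mathcal K\otimes\mathcal E$ by
$\partial(e^{-\omega z}\phi)=e^{-\omega z}(\partial-\omega)\phi$.

\begin{lemma}\label{lem.dim}
A nonzero operator $L\in\mathcal K[\partial]$ of order $N$ has a kernel of
dimension at most $N$ over $\C$ in $\mathcal K\otimes\mathcal E$.
\end{lemma}

\begin{proof}
We first show that if $0\ne b\in\mathcal K$ and $\partial b=\omega b$, then
$\omega=0$ and $b\in\C$. (The case $\omega=0$ goes back to Mikusi\'nski
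\cite{Mik}.) Write $b=\phi/\psi$ with $\phi,\psi\in\mathcal C$. Then
$\partial^n\phi=b\,(\partial+\omega)^n\psi$ for all $n$, so that
\[
\int_0^y\pi(s)\phi(s)\psi(y-s)\,ds=\int_0^y\pi(s-\omega)\psi(s)\phi(y-s)\,ds
\]
for every polynomial $\pi$ and all small $y>0$. If $\omega\ne0$, the segments
$[0,y]$ and $[0,y]-\omega$ are disjoint for small $y$. By Runge's theorem,
$\pi$ can approximate $s^n$ on the first and $0$ on the second. This gives
$\phi(s)\psi(y-s)=0$ on $(0,y)$, which is impossible. If $\omega=0$, we get
$\phi(s)\psi(s')=\psi(s)\phi(s')$ for all small $s,s'>0$, so $b\in\C$.

The kernel of $L$ is graded by weight. Suppose that it contains $N+1$ linearly
independent elements $e^{-\omega_iz}\phi_i$. The sequences
$\mathbf v_i=((\partial-\omega_i)^j\phi_i)_{j\ge0}$ satisfy the linear
relations given by $L,\partial L,\partial^2L,\dots$, so they lie in a space of
dimension $N$ over $\mathcal K$. Take a shortest relation
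$\sum b_i\mathbf v_i=0$, say with $b_0=1$. Applying $\partial$ gives
\[
\sum_i\bigl(\partial b_i+(\omega_i-\omega_0)b_i\bigr)\mathbf v_i=0 .
\]
This relation is shorter, so its coefficients vanish. By the first paragraph,
$b_i\in\C$ and $\omega_i=\omega_0$ whenever $b_i\ne0$. This contradicts linear
independence.
\end{proof}

\subsection{Alien derivations}

A germ $\phi\in\mathcal C$ is \emph{laterally continuable} if the following
holds for all $\theta\in\R$ and $R>0$. For some $\delta>0$, it extends to a
bounded holomorphic function on each of the sectors
\begin{equation}\label{eq.sectors}
\{0<|y|<R,\ \ 0<\pm(\arg y-\theta)<\delta\},
\end{equation}
continuously up to the edge $\arg y=\theta$. The boundary values define two
functions $\phi^\pm_\theta$ on the whole ray $\arg y=\theta$. For
$\omega=\ell e^{i\theta}$, let $T_\omega$ translate a function on this ray by
$\omega$ and extend it by zero.

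\begin{definition}\label{def.jump}
Let $V$ be a vector space of laterally continuable germs, with $\rho V=V$. We
call $V$ a \emph{jump space} if there is $\varepsilon>0$ such that, for all
$\phi\in V$ and $\theta\in\R$,
\begin{equation}\label{eq.jump}
\phi^+_\theta=\phi^-_\theta+\sum_{\ell\ge\varepsilon}
 T_{\ell e^{i\theta}}(S_{\theta,\ell}\phi)^-_\theta
\end{equation}
almost everywhere, for some $S_{\theta,\ell}\phi\in V$ that vanish for all but
finitely many $\ell$ in each bounded interval.
\end{definition}

The germs $S_{\theta,\ell}\phi$ are unique: compare two expansions just beyond
the first $\ell$ at which they differ. So $S_{\theta,\ell}$ is a linear
operator. Since $(\rho\phi)^\pm_\theta=\phi^\pm_{\theta+2\pi}$, we have
\begin{equation}\label{eq.rho}
S_{\theta,\ell}\,\rho=\rho\,S_{\theta+2\pi,\ell}.
\end{equation}

Let $\mathcal A$ be the smallest $\partial$-stable subalgebra of $\mathcal C$
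that contains $V$ and the entire functions. The maps
$\phi\mapsto\phi_\theta^\pm$ respect convolution, and
\[
T_\omega\phi*T_{\omega'}\psi=T_{\omega+\omega'}(\phi*\psi),\qquad
\partial T_\omega=T_\omega(\partial-\omega).
\]
It follows that $\mathcal A$ is a jump space, and that the formal series
\[
S_\theta=1+\sum_\ell e^{-\ell e^{i\theta}z}S_{\theta,\ell}
\]
is multiplicative and commutes with $\partial$. Define
\[
\log S_\theta=\sum_\ell\dot\Delta_{\theta,\ell},\qquad
\dot\Delta_{\theta,\ell}=e^{-\ell e^{i\theta}z}\Delta_{\theta,\ell}.
\]
Each $\Delta_{\theta,\ell}\phi$ is a finite sum, because all jumps have length
at least $\varepsilon$. The coefficients of the identity
$S_\theta^n(\phi*\psi)=S_\theta^n\phi*S_\theta^n\psi$ are polynomials in $n$.
Differentiating at $n=0$ shows that $\Delta_{\theta,\ell}$ is a derivation. It
preserves $V$, obeys \eqref{eq.rho}, and extends to the field of fractions
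$\mathcal F$ of $\mathcal A$, where it kills $\K$. Thus the
$\dot\Delta_{\theta,\ell}$ are $\mathcal E$-linear derivations of
$\mathcal F\otimes\mathcal E$ that commute with $\partial$.

Let $\mathfrak G$ be the complex Lie algebra that they generate. A \emph{word}
with $k$ letters is a product
$\mathsf w=\dot\Delta_{\theta_k,\ell_k}\cdots\dot\Delta_{\theta_1,\ell_1}$. Its
\emph{weight} is $\sum\ell_je^{i\theta_j}$, and its \emph{length} is
$\sum\ell_j\ge k\varepsilon$.

\begin{proposition}\label{prop.lin}
Let $V$ be a jump space, and let $\phi\in V$ be $\partial$-algebraic.
\begin{itemize}
\item[(a)] The space $\mathfrak G\phi$ is finite-dimensional.
\item[(b)] There is a finite set $E\subset\C$ with the following property. If
$\mathsf w$ has $k$ letters and $\mathsf w\phi\ne0$, then the weight of
$\mathsf w$ is a sum of at most $k$ elements of $E$, with repetitions allowed.
\item[(c)] Every $\Delta_{\theta,\ell}\phi$ is $\partial$-algebraic. It is
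$\rho$-finite if $\phi$ is.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cP\in\K[Y_0,Y_1,\dots]$ be a nonzero polynomial of least total degree
with $\cP(\phi,\partial\phi,\dots)=0$. By minimality, the operator
\begin{equation}\label{eq.L}
L=\sum_j\frac{\partial\cP}{\partial Y_j}(\phi,\partial\phi,\dots)\,\partial^j
\end{equation}
is not zero. Applying elements of $\mathfrak G$ to the equation shows that $L$
kills $\mathfrak G\phi$. So (a) follows from Lemma~\ref{lem.dim}.

Let $E$ be the set of weights that occur in $\ker L$. Apply $\mathsf w$ to the
equation. The chain rule expresses $L(\mathsf w\phi)$ as an
$\mathcal F$-linear combination of products
$\prod_{i=1}^m\partial^{j_i}(\mathsf w_i\phi)$. Here $m\ge2$, and the
$\mathsf w_i$ are nonempty subwords that partition the letters of $\mathsf w$.
If all these products vanish, the weight of $\mathsf w$ lies in $E$. Otherwise
we apply induction on $k$ to the factors of a nonzero product. This proves (b).

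Finally, $\Delta_{\theta,\ell}\phi$ satisfies a nontrivial linear differential
equation whose coefficients are $\partial$-algebraic, so it is
$\partial$-algebraic. Suppose that the span $U$ of the $\rho^j\phi$ is
finite-dimensional. Then $\sum_{\theta,\ell}\Delta_{\theta,\ell}U$ is
finite-dimensional by (a), and it is stable under $\rho^{\pm1}$ by
\eqref{eq.rho}.
\end{proof}

\subsection{Two lemmas on translations}

\begin{lemma}\label{lem.poly}
Let $H(s)$ be holomorphic in a half-plane bounded by a vertical line, and
killed by a nonzero polynomial in the shift $s\mapsto s+2\pi i$. If some
derivative $H^{(j)}$ tends to $0$ at both ends of every vertical line in the
half-plane, then $H$ is a polynomial.
\end{lemma}

\begin{proof}
Fix $s$. The shifts of the sequence $(H^{(j)}(s+2\pi ik))_{k\in\Z}$ span a
finite-dimensional space of sequences that tend to $0$ at both ends. If this
space were nonzero, it would contain an eigenvector $(\mu^k)_{k\in\Z}$ of the
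shift, which is impossible. So $H^{(j)}=0$.
\end{proof}

We shall also use the following standard fact. Suppose that $F$ continues
along a ray from $0$, with at most exponential growth. Then its Laplace
transform $\int e^{-zy}F(y)\,dy$ along that ray satisfies, in a half-plane,
every differential equation over $\K$ that $\tilde f$ satisfies. Indeed, after
multiplication by a power of $t$, the equation is an identity between
convolutions, and this identity persists along the ray.

The next lemma contains Klazar's theorem, which is the case
$F=\exp(e^y-1)$.

\begin{lemma}\label{lem.bell}
Let $F$ be entire, with $F(y+\omega)=\chi F(y)$ for some
$\omega,\chi\in\C\setminus\{0\}$. If $f$ is D-algebraic over $\K$, then $F$ is
a finite linear combination of exponentials.
\end{lemma}

\begin{proof}
We have $F=\sum_{k\in\Z}c_ke^{\lambda_ky}$, where $\lambda_k=a+kb$ and
$b=2\pi i/\omega$. Call a quantity \emph{negligible} if it is $O(|k|^{-m})$
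for every $m$. The $c_k$ are negligible, because $F$ is entire.

Let $\cP=QY_N^d+\cdots$ be an equation for $\tilde f$ of least order $N$,
written as a polynomial of degree $d\ge1$ in $Y_N$. By minimality,
$Q(\tilde f)$ is a nonzero Laurent series in $1/z$. The Laplace transform of
$F$ along $\omega\R_+$ is
\[
h(z)=\sum_k\frac{c_k}{z-\lambda_k},
\]
and by continuation $\cP(h)=0$ for all large $|z|$. Put
$h_k=h-c_k/(z-\lambda_k)$. The identity
$(z-\lambda)^{-1}=\sum_{n<m}\lambda^nz^{-n-1}+\lambda^mz^{-m}(z-\lambda)^{-1}$
gives, for every $m$,
\[
h_k(z)=\sum_{n<m}a_nz^{-n-1}+O(|k|^{-m})\qquad
\text{for } |z-\lambda_k|\le|b|/2 .
\]
By Cauchy's estimates, $Q(h_k)(\lambda_k)$ is asymptotic to the leading term
of $Q(\tilde f)$ at $z=\lambda_k$. So it is not negligible along any
subsequence.

Suppose that $c_k\ne0$ for infinitely many $k$, and let $k$ run through these
values. For $j=1,\dots,d+1$, choose $\delta_j$ with
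$(-1)^NN!\,c_k\delta_j^{-N-1}=j$. The $\delta_j$ are negligible. Up to
negligible terms, $h^{(i)}(\lambda_k+\delta_j)$ equals $h_k^{(i)}(\lambda_k)$
for $i<N$, and equals $h_k^{(N)}(\lambda_k)+j$ for $i=N$. Hence the polynomial
\[
j\longmapsto\cP\bigl(h_k,\dots,h_k^{(N-1)},h_k^{(N)}+j\bigr)\big|_{z=\lambda_k}
\]
takes negligible values at $j=1,\dots,d+1$. Its coefficient of $j^d$, which is
$Q(h_k)(\lambda_k)$, is then negligible. This is a contradiction.
\end{proof}

\section{Exponential generating functions on flat surfaces}\label{sec.flat}

\subsection{Cone surfaces}

\begin{definition}\label{def.cone}
A \emph{cone surface} is a connected Riemann surface $X$ with finitely
generated fundamental group $\Pi$, together with a locally biholomorphic
function $y$ on its universal cover $\widetilde X$, subject to three
conditions.
\begin{itemize}
\item[(i)] For $\sigma\in\Pi$ we have $y\circ\sigma=\lambda_\sigma y+\mu_\sigma$
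with $|\lambda_\sigma|=1$. Thus $|dy|$ is a flat metric on $X$.
\item[(ii)] The metric completion adds finitely many points to $X$. Each has a
connected punctured neighborhood such that $y-\mathrm{const}$ identifies every
component of its preimage in $\widetilde X$ with $\LL_\varepsilon$.
\item[(iii)] The straight segments in $X$ whose two ends are added points have
only finitely many lengths below any given bound.
\end{itemize}
\end{definition}

The completion $\widehat X$ of $\widetilde X$ has one additional point for
each component in (ii). We call these points \emph{vertices}. Their mutual
distances are at least $\varepsilon$, and $y$ extends continuously to them. A
\emph{frame} at a vertex $v$ is a choice of the function $\arg(y-y(v))$ near
$v$. We fix $o\in\widetilde X$ with $y(o)=0$, write $d(v)$ for the distance
from $o$ to $v$, and decrease $\varepsilon$ so that $d(v)\ge\varepsilon$ for
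all vertices.

The space $\widehat X$ is complete and simply connected. It is locally
isometric to the plane or to the Euclidean cone over $\R$, and both are CAT(0)
spaces. By the Cartan--Hadamard theorem \cite[II.3.14 and II.4.1]{BH}, any two
points of $\widehat X$ are joined by a shortest path. Such a path is a broken
line with corners at vertices.

From $o$, or from a framed vertex, we can draw a straight ray in any direction
$\theta\in\R$. If it hits a vertex, we frame that vertex so that the ray
arrives along the argument $\theta+\pi$. The \emph{left ray} then leaves along
the argument $\theta$, and the \emph{right ray} along $\theta+2\pi$. Both rays
go on forever, and a bounded piece of either contains finitely many vertices.

Cover such a piece by finitely many discs in $\widetilde X$ and half-discs at
vertices. This shows that, for small $\delta$, the two sectors
\eqref{eq.sectors} lift to $\widetilde X$. The $+$ sector borders the left
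ray, and the $-$ sector borders the right ray. In particular:
\begin{quote}
$(*)$ In a compact interval of directions, only finitely many rays hit a
vertex within a given distance.
\end{quote}
This argument does not use (iii). It shows that (iii) is automatic when the
added points of $X$ have finite total angles.

Let $G$ be holomorphic on $\widetilde X$. Assume that it has a finite limit at
each vertex, as the vertex is approached with bounded argument. It defines
germs $G_o$ and $G_v$ in $\mathcal C$, in the variables $y$ and $y-y(v)$. Put
\[
g_v=G_v-\rho G_v .
\]
A change of frame acts on $G_v$ and $g_v$ by a power of $\rho$. We have
$g_v=0$ if and only if $G$ is a holomorphic function of $y$ near $v$.
Otherwise we call $v$ \emph{singular}.

\begin{lemma}\label{lem.jump}
The germs $G_v$, where $v$ is $o$ or a framed vertex, span a jump space. If
the left ray from $v$ in the direction $\theta$ is at a vertex $w$ after
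length $\ell$, then $S_{\theta,\ell}G_v=g_w$. If it is not at a vertex, then
$S_{\theta,\ell}G_v=0$.
\end{lemma}

\begin{proof}
The functions $(G_v)^\pm_\theta$ are the values of $G$ on the left and right
rays. Let $w_1,w_2,\dots$ be the vertices on the left ray, at lengths
$\ell_1<\ell_2<\cdots$. Let $\phi_j$ give the values of $G$ on the path that
follows the left rule at $w_1,\dots,w_j$ and the right rule afterwards. Then
$\phi_0=(G_v)^-_\theta$. The paths for $\phi_j$ and $\phi_{j-1}$ agree up to
$w_j$. From there they are the right rays in the directions $\theta$ and
$\theta+2\pi$, respectively. Hence
$\phi_j-\phi_{j-1}=T_{\ell_je^{i\theta}}(g_{w_j})^-_\theta$. Summing over $j$
gives \eqref{eq.jump}.
\end{proof}

Repeated jumps can cancel one another. The next lemma shows that,
nevertheless, every singularity is detected from $o$. Put
$[w]=e^{-y(w)z}g_w$ for a framed vertex $w$, and $[w]=0$ for
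$w\in\widetilde X$. Let $M_R$ be the span of the elements $\mathsf wG_o$, where
$\mathsf w$ runs over the words of length at most $R$.

\begin{lemma}\label{lem.reach}
Every framed vertex $w$ satisfies $[w]\in M_{d(w)}$.
\end{lemma}

\begin{proof}
Since $\rho G_o=G_o$, \eqref{eq.rho} shows that $\rho M_R=M_R$. So the frame
does not matter. Since $S_\theta=\exp\log S_\theta$, the operator
$e^{-\ell e^{i\theta}z}S_{\theta,\ell}$ maps $M_R$ into $M_{R+\ell}$.

By $(*)$ and (iii), the distances $d(w)$ take finitely many values below any
bound. Suppose that the lemma fails, and let $R$ be the least distance at
which it does. Call a vertex $w$ \emph{bad} if $d(w)\le R$ and
$[w]\notin M_R$. Every bad vertex has $d(w)=R$.

Consider the points $v$, equal to $o$ or to a vertex, from which some left ray
reaches a bad vertex after length $\ell=R-d(v)>0$. The last segment of a
shortest path to a bad vertex provides one. Choose such a $v$ with $d(v)$
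least, and let $\theta$ be the direction of the ray. By Lemma~\ref{lem.jump},
$v\ne o$.

For $j\in\Z$, let $w_j$ be the point at length $\ell$ on the left ray from $v$
in the direction $\theta+2\pi j$. We have $[v]\in M_{d(v)}$, because $d(v)<R$.
Lemma~\ref{lem.jump} and \eqref{eq.rho} give
\[
[w_j]-\rho[w_{j+1}]=e^{-\ell e^{i\theta}z}S_{\theta+2\pi j,\ell}[v]\in M_R .
\]
As $w_0$ is bad, all the $w_j$ are bad vertices.

Let $v'$ be the last vertex before $v$ on a shortest path from $o$, or $v'=o$
if there is none. Suppose that this path arrives at $v$ along the argument
$\theta'$. Choose $j$ with $-\pi\le\theta+2\pi j-\theta'<\pi$. If the first
inequality is strict, the path from $o$ through $v$ to $w_j$ has an angle
smaller than $\pi$ at $v$. Cutting this corner gives $d(w_j)<R$, which is
impossible. If equality holds, then $w_j$ lies on a left ray from $v'$, at
length $R-d(v')$. This contradicts the choice of $v$.
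\end{proof}

\subsection{The singular set}

Let $F$ be holomorphic on $\widetilde X$. We call it \emph{moderate} if there
is an integer $m\ge0$ such that $F=O(|y-y(v)|^{-m})$ at every vertex $v$, for
bounded arguments. We call it \emph{multiplicative} if
$F\circ\sigma=\chi(\sigma)F$ for a character $\chi$ of $\Pi$. The germ of $F$
at $o$, as a function of $y$, is an EGF. Let $f$ be the corresponding OGF.

For moderate $F$, we take as $G$ the $(m+1)$-fold primitive of $F$ with
respect to $y$, with all integrals starting at $o$. It has finite limits at
the vertices, and $G_o$ is the Borel transform of $t^{m+1}\tilde f$. A vertex
is singular exactly when $F$ is not a holomorphic function of $y$ near it. Put
\[
\Sigma=\{y(v): v\text{ is a singular vertex}\}.
\]

\begin{theorem}\label{theo.sing}
Let $F$ be moderate, and suppose that $f$ is D-algebraic over $\K$.
\begin{itemize}
\item[(a)] At every vertex, $F$ is killed by a nonzero polynomial in $\rho$.
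\item[(b)] If $F$ is multiplicative, then $\Sigma$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
The germ $G_o$ is $\partial$-algebraic and $\rho$-finite. By
Lemma~\ref{lem.reach} and Proposition~\ref{prop.lin}(c), so is every
$g_v=(1-\rho)G_v$. This proves (a).

Lemma~\ref{lem.reach} also shows that, for each singular vertex $v$, some word
of weight $y(v)$ and length at most $d(v)$ does not kill $G_o$. If $F$ is
multiplicative, then $\Pi$ permutes the singular vertices. We prove (b) in two
cases.

\medskip\noindent
\emph{Case 1: some $\lambda=\lambda_\sigma$ is not a root of unity.}
Let $c$ be the fixed point of $y\mapsto\lambda y+\mu_\sigma$. We claim that
$\Sigma\subset\{c\}$. Otherwise there is a singular vertex $v$ with
$\delta=y(v)-c\ne0$. Then $y(\sigma^kv)=c+\lambda^k\delta$ and
$d(\sigma^kv)=O(k)$ as $k\to\infty$. By Proposition~\ref{prop.lin}(b),
$\lambda^k\delta$ is a sum of $O(k)$ elements of the finite set
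$E\cup\{-c\}$.

In particular, the group $\Z[\lambda]\delta$ is finitely generated, so
$\lambda$ is an algebraic integer. Let $\iota$ be an embedding of
$\Q(\lambda)$ in $\C$, and extend the map $a\delta\mapsto\iota(a)$ to a
$\Q$-linear map $\C\to\C$. Applying it to these sums gives
$|\iota(\lambda)|^k=O(k)$. So all conjugates of $\lambda$ have modulus at most
$1$. By Kronecker's theorem $\lambda$ is a root of unity, a contradiction.

\medskip\noindent
\emph{Case 2: all the $\lambda_\sigma$ are roots of unity.}
Since $\Pi$ is finitely generated, the subgroup
$\Pi_0=\{\sigma:\lambda_\sigma=1\}$ has finite index. It therefore has finitely
many orbits on the vertices. We proceed in three steps.

\emph{Step 1: the jumps are matrices over a finitely generated ring.}
For $\sigma\in\Pi_0$, the function $G\circ\sigma-\chi(\sigma)G$ is a
polynomial in $y$. Hence $g_{\sigma v}=\chi(\sigma)g_v$, for corresponding
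frames. Let $\Lambda_0=\Z[\chi(\Pi)]$, and let $W_0$ be the
$\Lambda_0$-module spanned by $G_o$ and all the $g_v$. It is stable under all
the $S_{\theta,\ell}$, by Lemma~\ref{lem.jump}. Over $\Lambda_0[\rho^{\pm1}]$
it has finitely many generators, and these are $\rho$-finite. So its complex
span $W$ has finite dimension $D$.

Choose a basis of $W$ inside $W_0$. Adjoin to $\Lambda_0$ the matrix entries
of $\rho^{\pm1}$ and the coordinates of the generators. We obtain a finitely
generated ring $\Lambda\subset\C$ with $W_0\subset\Lambda^D$. All the matrices
$S_{\theta,\ell}|_W$ have entries in $\Lambda$.

From now on we restrict all operators to $W$. The image $\mathfrak g$ of
$\mathfrak G$ in $\operatorname{End}(W)\otimes\mathcal E$ is
finite-dimensional over $\C$, by Proposition~\ref{prop.lin}(a) applied to the
basis.

\emph{Step 2: the matrix $\mathsf N=\log S_\theta$ is nilpotent.}
The argument is in the spirit of Katz's proof of the monodromy theorem
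\cite{Katz}. Fix $\theta$. Since $\mathfrak g$ is finite-dimensional, the sum
$\mathsf N=\sum_\ell\dot\Delta_{\theta,\ell}$ is finite. We may therefore
adjoin all its coefficients to $\Lambda$.

Let $\mathfrak m$ be a maximal ideal of $\Lambda$. The field
$\Lambda/\mathfrak m$ is finite, say of characteristic $p$. For $k\ge1$, the
number $p^k/k!$ has positive $p$-adic valuation. So
$S_\theta^p=\exp(p\mathsf N)\equiv1$, and therefore $(S_\theta-1)^p\equiv0$,
modulo $\mathfrak m$. Series in the $e^{-\ell e^{i\theta}z}$ with locally
finite support in $\ell\ge0$ and coefficients in a field form an integral
domain. Hence the nilpotent $D\times D$ matrix $S_\theta-1$ over that domain
satisfies
\[
(S_\theta-1)^D\equiv0\pmod{\mathfrak m}.
\]
The maximal ideals of a finitely generated domain have zero intersection.
Thus $(S_\theta-1)^D=0$, and $\mathsf N$ is nilpotent.

\emph{Step 3: only finitely many weights occur.}
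Let $\mathfrak h$ be the span of the nilpotent matrices in $\mathfrak g$. If
$\mathsf N_1,\mathsf N_2\in\mathfrak g$ are nilpotent and $s\in\C$, then
$e^{s\mathsf N_1}\mathsf N_2e^{-s\mathsf N_1}$ is a nilpotent element of
$\mathfrak g$. Differentiating at $s=0$ shows that $\mathfrak h$ is a Lie
subalgebra.

The automorphism $e^{-\omega z}\mapsto e^{-\omega s}e^{-\omega z}$ of
$\mathcal E$ sends $\mathsf N$ to the nilpotent matrix
$\sum_\ell e^{-\ell e^{i\theta}s}\dot\Delta_{\theta,\ell}$. Varying $s$, we
see that every $\dot\Delta_{\theta,\ell}$ lies in $\mathfrak h$. Thus
$\mathfrak h=\mathfrak g$, and $\mathfrak g$ has a basis of nilpotent matrices.

By the Poincar\'e--Birkhoff--Witt theorem, the associative algebra generated
by $\mathfrak g$ is spanned by the ordered monomials in this basis. Only
finitely many of these are nonzero, so the algebra is finite-dimensional.
Hence the words that do not kill $G_o$ have only finitely many weights, and
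$\Sigma$ is finite.
\end{proof}

\subsection{Compact curves}

\begin{theorem}\label{theo.curve}
Let $X$ be the complement of a finite set in a compact Riemann surface
$\overline X$. Let $y$ be locally biholomorphic on $\widetilde X$ and satisfy
Definition~\ref{def.cone}(i), and let $F$ be multiplicative. Suppose that, in
a local coordinate $\xi$ at each puncture,
\[
dy=\xi^{r-1}\phi(\xi)\,d\xi,\qquad F=\xi^a\psi(\xi),
\]
where $r\in\R$, $a\in\C$, and $\phi,\psi$ are holomorphic and nonzero at $0$.
If $f$ is D-algebraic over $\K$, then $y$ is algebraic over
$\C(\overline X)$, or $F$ is a finite linear combination of exponentials, or
$F$ is a finite linear combination of powers of $y-c$ for some $c$. The last
alternative is needed only if some $\lambda_\sigma$ is not a root of unity.
\end{theorem}

\begin{proof}
A puncture with $r\le0$ is at infinite distance. At a puncture with $r>0$, we
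have $y-\mathrm{const}=\xi^r$ after a change of local coordinate. So $X$ is a
cone surface with finite angles, and $F$ is moderate. By
Theorem~\ref{theo.sing}, $\Sigma$ is finite. It is invariant under the group
$\mathcal H$ of motions $y\mapsto\lambda_\sigma y+\mu_\sigma$.

Every polygonal path in the $y$-plane lifts to $\widehat X$, by means of left
rays. If the path avoids $\Sigma$, the lift meets only vertices near which $F$
is a holomorphic function of $y$. So the germs of $F$ continue analytically
along every path that avoids $\Sigma$. There are now three cases.

First suppose that $\mathcal H$ is finite. Then $y$ has finitely many
branches, of at most polynomial growth at the punctures. So it is algebraic
over $\C(\overline X)$.

Next suppose that $\mathcal H$ is infinite and all the $\lambda_\sigma$ are
roots of unity. Then $\mathcal H$ contains a nonzero translation, so $\Sigma$
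is empty and $F$ is entire. Lemma~\ref{lem.bell} applies.

Finally suppose that $\mathcal H$ contains a rotation of infinite order, with
center $c$. Then $\Sigma\subset\{c\}$, and $F=\Psi(\log(y-c))$ with $\Psi$
entire. Multiplicativity gives $\Psi(s+i\vartheta)=\chi\Psi(s)$, where
$\vartheta/2\pi$ is real and irrational. Hence
\[
\Psi(s)=\sum_{k\in\Z}c_k\,e^{(a+2\pi k/\vartheta)s}
\]
for some $a$. The shift $s\mapsto s+2\pi i$ multiplies these terms by distinct
numbers. A nonzero polynomial in this shift kills $\Psi$: this is
Theorem~\ref{theo.sing}(a) if $\Sigma=\{c\}$, and it is clear if $\Sigma$ is
empty. So only finitely many $c_k$ are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.auto}]
We may assume that $F$ is not constant. Let $\overline X$ be the compact
Riemann surface with function field $\C(F,F')\subset\C((y))$, and let
$\eta=dF/F'$. The valuation of $\C((y))$ defines a point $o\in\overline X$.
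Suppose that a local coordinate at $o$ has order $e\ge1$ in $y$, and that
$\eta$ has order $k$ at $o$. Since $\eta=dy$, we get $e(k+1)=1$, so $e=1$ and
$k=0$. Thus $F$ is the Taylor series at $o$ of a meromorphic function on
$\overline X$, in the coordinate $y=\int_o\eta$.

Remove from $\overline X$ the zeros and poles of $\eta$ and the poles of $F$.
Theorem~\ref{theo.curve} applies, with all $\lambda_\sigma=1$. If $y$ is
algebraic over $\C(\overline X)$, then $F$ is algebraic over $\C(y)$.
\end{proof}

\section{Ordinary generating functions}\label{sec.ogf}

We now prove Theorem~\ref{theo.main}. The functions in (b) and (c) are
D-finite. In case (a), all derivatives of $F$ lie in $F\cdot\C(y,F'/F)$, which
has finite dimension over $\C(y)$. So $F$ is D-finite in that case too. For
the rest of this section we assume that $f$ is D-algebraic over $\K$, and we
derive one of (a)--(c).

If $B(x)=0$, then \eqref{eq.rows} gives
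\begin{equation}\label{eq.trivial}
\frac{F'}{F}=\frac{C(x)}{1-A(x)y},
\end{equation}
and (a) holds. If $B(x)\ne0$, define, for $\xi$ near $x$,
\begin{equation}\label{eq.char}
u=\exp\int_x^\xi\frac AB,\qquad y=\int_x^\xi\frac{d\xi}{Bu},\qquad
F=\exp\int_x^\xi\frac CB .
\end{equation}
As functions of $y$, these satisfy $\xi'=Bu$, $u'=Au^2$ and $F'=CuF$. By
\eqref{eq.rows} and induction, $F^{(n)}=u^nP_n(\xi)F$. So $F$ is indeed the EGF
of the $P_n(x)$; this is the solution by characteristics of \cite{BSV}. The
field $\C(\xi,u,F)$ is closed under $d/dy$, so $F$ is always D-algebraic.

\subsection{Type I case}

Up to constant factors, \eqref{eq.char} reads
\[
dy=\xi^{-\alpha/\beta-1}(\beta+\beta'\xi)^{\alpha/\beta-\alpha'/\beta'-1}d\xi,
\qquad F=\xi^{a}(\beta+\beta'\xi)^{b},
\]
where $a=(\alpha+\gamma)/\beta$ and $b=1+(\alpha'+\gamma')/\beta'-a$. The
exponents in $dy$ are real. So Theorem~\ref{theo.curve} applies to the sphere
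punctured at $0$, $-\beta/\beta'$ and $\infty$. If $y$ is algebraic over
$\C(\xi)$, then $\xi$ is algebraic over $\C(y)$, and so is $F'/F=\xi'C/B$.
This is (a). The other two alternatives give (b) and (c).

\subsection{Type II case}\label{sec.II}

Rescaling $y$ and $t$ affects neither the hypothesis nor the conclusion, and
we do so freely.

\subsubsection*{The case $\alpha'\ne0$}

Take $\alpha'\xi/\beta$ as the new variable $\xi$. After rescaling,
\begin{equation}\label{eq.II}
dy=-\xi^{r-1}e^{-\xi}d\xi,\qquad F=\mathrm{const}\cdot\xi^ae^{b\xi},
\end{equation}
where $r=-\alpha/\beta$, $a=(\alpha+\gamma)/\beta$ and $b=1+\gamma'/\alpha'$.
We check that $X=\C\setminus\{0\}$ is a cone surface. The puncture $0$ behaves
as in Theorem~\ref{theo.curve}.

At infinity we use the classical estimate
$\Gamma(r,\xi)=\xi^{r-1}e^{-\xi}(1+O(1/\xi))$ for the incomplete gamma
function, valid for $|\arg\xi|\le\pi$. It gives
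\[
s:=-\log\Gamma(r,\xi)=\xi-(r-1)\log\xi+O(1/\xi).
\]
By Rouch\'e's theorem, this function has a holomorphic inverse
$\xi(s)=s+O(\log|s|)$ on the sector $|s|>K$, $|\arg s|<3\pi/4$, if $K$ is
large. We have $y=c+e^{-s}$ for a constant $c$. So the region
$\operatorname{Re}s>K$ is a copy of $\LL_\varepsilon$, and the completion adds
its apex.

For every $K'$, the density $|dy/d\xi|$ is bounded below on the set of large
$\xi$ with $\operatorname{Re}s\le K'$. Hence every path of finite length along
which $\xi\to\infty$ converges to that apex. This proves (ii). The rays from
the apex are the lines $\operatorname{Im}s=\mathrm{const}$. Given $R$, the
part $\operatorname{Re}s\ge-\log R$ of such a line lies in the above sector
when $|\operatorname{Im}s|$ is large, and then it meets no added point.
Together with $(*)$, this proves (iii).

In the sector we have
\begin{equation}\label{eq.H}
F=\mathrm{const}\cdot e^{bs}H(s),\qquad
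H=\xi^ae^{b\xi}\,\Gamma(r,\xi)^b=\xi^{a+b(r-1)}\bigl(1+O(1/\xi)\bigr).
\end{equation}
So $H$ grows at most polynomially, and $F$ is moderate. By
Theorem~\ref{theo.sing}(a), a nonzero polynomial in the shift
$s\mapsto s+2\pi i$ kills $F$. The same is then true of $H$. By Cauchy's
estimates, a high derivative of $H$ tends to $0$ at both ends of vertical
lines. Lemma~\ref{lem.poly} shows that \emph{$H$ is a polynomial in $s$}.
Since $s=-\log(y-c)$, we obtain (c).

\subsubsection*{The case $\alpha'=0$}

Put $\kappa=\gamma'x/\beta$. If $\alpha=0$, then
$F=\exp(\gamma y+\kappa(e^{\beta y}-1))$, and Lemma~\ref{lem.bell} gives (b).
If $\alpha\ne0$, then after rescaling
\[
F=e^{-\kappa}(1-y)^{-a}\exp\bigl(\kappa(1-y)^{-b}\bigr),\qquad
a=1+\frac\gamma\alpha,\quad b=\frac\beta\alpha .
\]
Condition (a) holds if $\kappa=0$ or $b\in\Q$. We assume that $\kappa\ne0$ and
$b\notin\Q$, and reach a contradiction.

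If $b<0$, then $F$ is moderate on the cone surface $\C\setminus\{1\}$. It is
the sum of the nonzero terms $e^{-\kappa}\kappa^k(1-y)^{-a-kb}/k!$, which
$\rho$ multiplies by distinct numbers. This contradicts
Theorem~\ref{theo.sing}(a).

If $b>0$, the singularity is not moderate, and we argue directly. Let $h_\pm$
be the Laplace transforms of $F$ along the rays $\arg y=\pm\pi/4$. In the
sector $|\arg z|<\pi/8$, both are asymptotic to $\tilde f$, with all their
derivatives. Hankel's formula for $1/\Gamma$ gives
\[
h_+-h_-=2\pi i\,e^{-\kappa-z}\psi(z),\qquad
\psi=z^{a-1}\Phi(\kappa z^b),\qquad
\Phi(\zeta)=\sum_{k\ge0}\frac{\zeta^k}{k!\,\Gamma(a+kb)} .
\]
Wright \cite{Wright} proved that, as $\zeta\to\infty$ with
$|\arg\zeta|\le\pi-\delta$,
\[
\Phi(\zeta)\sim\bigl(2\pi(1+b)\bigr)^{-1/2}Z^{1/2-a}e^{(1+1/b)Z},\qquad
Z=(b\zeta)^{1/(1+b)} .
\]
Let $z\to\infty$ in a thin closed subsector in which $\kappa z^b$ avoids the
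negative axis. Cauchy's estimates, applied to $\log\psi$, give
$\psi^{(j)}/\psi\sim(\kappa_1z^{-1/(1+b)})^j$ for every $j$, with
$\kappa_1\ne0$.

Now let $\cP$ be an equation of least total degree for $\tilde f$. It is also
satisfied by $h_\pm$. Write
$0=\cP(h_+)-\cP(h_-)=\sum_jc_j(z)(h_+-h_-)^{(j)}$, where the $c_j$ are
asymptotic to the coefficients of the nonzero operator \eqref{eq.L}. This
becomes
\[
\sum_j\tilde c_j(z)\,\psi^{(j)}/\psi=0,
\]
where the $\tilde c_j$ have asymptotic Laurent expansions in $1/z$, not all
zero. A term whose expansion is zero decays faster than every power. Each
other term has exact order $|z|^{m_j-j/(1+b)}$, with $m_j\in\Z$. These
exponents are distinct, since $b$ is irrational. So one term dominates all the
others, which is impossible.

\subsection{Type III case}

We may assume $x\ne0$, by \eqref{eq.trivial}. Reversing the rows gives
$P_n(x)=x^nP_n^\star(1/x)$, where $P_n^\star$ belongs to the parameters
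\begin{equation}\label{eq.dual}
(\alpha'+\beta',-\beta',\gamma';\ \alpha+\beta,-\beta,\gamma);
\end{equation}
see \cite{BSV}. These parameters are of Type~II. The generating functions of
the two sequences differ by a rescaling, so Section~\ref{sec.II} applies.

\subsection{Type IV case}

Here $B=0$, and \eqref{eq.trivial} gives (a). This completes the proof of
Theorem~\ref{theo.main}.\qed

\appendix
\section{Some particular cases}\label{sec.cases}

\subsection{Labeled trees}\label{sec.trees}

The EGF of $n^n$ is $1/(1-T)$, where $y=Te^{-T}$. With $\xi=T-1$ we get
$dy=-e^{-1}\xi e^{-\xi}d\xi$ and $F=-1/\xi$. Up to rescaling, this is
\eqref{eq.II} with $(r,a,b)=(2,-1,0)$. In fact $P_n(-1)=(-n)^n$ for the
parameters $(-2,1,1;1,0,-1)$.

The function $H=1/\xi$ of \eqref{eq.H} is nonzero and tends to $0$, so it is
not a polynomial in $s$. By Section~\ref{sec.II}, $\sum n^nt^n$ is strongly
D-transcendental. The operator $t\,d/dt$ preserves D-algebraicity, so the same
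holds for $\sum n^{n-1}t^n$ and $\sum n^{n-2}t^n$. This proves
Corollary~\ref{coro.trees}.

\subsection{The classical arrays}

The Type~I arrays listed in \cite{BSV} have the following data
\eqref{eq.char}, up to constant factors.
\begin{center}\small
\begin{tabular}{llll}
\hline
Array & Parameters & $dy/d\xi$ & $F$\\
\hline
Eulerian, order $\nu\ge1$ & $(0,1,1;\nu,-1,1-\nu)$ &
  $\xi^{-1}(1-\xi)^{\nu-1}$ & $\xi/(1-\xi)$\\
Ward, order $\nu\ge0$ & $(0,1,0;\nu,1,-\nu)$ &
  $\xi^{-1}(1+\xi)^{-\nu-1}$ & $1+\xi$\\
Associated cycle numbers & $(1,1,-1;1,1,-1)$ &
  $\xi^{-2}(1+\xi)^{-1}$ & $1+\xi$\\
\hline
\end{tabular}
\end{center}
The Ward array of order $0$ counts surjections. In every row, $dy$ has a
nonzero residue, and $F$ has a pole at a puncture that lies at finite distance
($\xi=1$ or $\xi=\infty$). So $\Sigma$ is infinite. By
Theorem~\ref{theo.sing}(b), the OGF is strongly D-transcendental at every $x$
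with $B(x)\ne0$.

The three Ramanujan arrays of \cite{BSV} have the parameters
$(1,0,\gamma;1,1,\gamma')$, with $(\gamma,\gamma')=(-1,-1)$, $(0,-2)$ or
$(0,-1)$. After \eqref{eq.dual} we have $r=2$, and
\[
s=\xi-\log(1+\xi),\qquad H=\xi^{-2-\gamma'}(1+\xi)^{1+\gamma}.
\]
Here $H$ is a nonconstant rational function of $\xi$, while $s$ is
transcendental. So $H$ is not a polynomial in $s$, and the OGF is strongly
D-transcendental for every $x\ne0$.

\subsection{Logarithmic Sheffer families}

Four of the seven logarithmic families in \cite[Table~1]{BDR} have a rational
$F'/F$ and are D-finite. The other three are the Peters polynomials, the
Narumi polynomials, and the Bernoulli polynomials of the second kind.

The Peters polynomials have $F=(1+(1+y)^\lambda)^{-\mu}(1+y)^x$. Let $\lambda$
be real. If $\lambda\in\Q$ or $-\mu\in\Z_{\ge0}$, then $F$ is D-finite. In all
other cases $f$ is strongly D-transcendental. Indeed, with
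$\xi=(1+y)^\lambda$ we are in the setting of Theorem~\ref{theo.curve}, and
$\Sigma$ contains the infinitely many points $e^{(2k+1)\pi i/\lambda}-1$.

The Narumi polynomials have $F=(y/\log(1+y))^a(1+y)^x$. The Bernoulli
polynomials of the second kind are the case $a=1$. If $-a\in\Z_{\ge0}$, then
$F$ is D-finite. In all other cases $f$ is strongly D-transcendental, as we now
show.

The function $F$ is moderate on the cone surface $\C\setminus\{0,-1\}$. Let
$v$ be the vertex over $0$ at which it has the given expansion, and let $G$ be
its $(m+1)$-fold primitive starting at $v$. If $f$ is D-algebraic over $\K$,
then $G_v$ is $\partial$-algebraic and fixed by $\rho$. By
Lemma~\ref{lem.jump}, $\Delta_{\pi,1}G_v=g_w$ for a vertex $w$ over $-1$. So
$g_w$ is $\rho$-finite, by Proposition~\ref{prop.lin}(c). Near $w$ we have
$F=y^ae^{xs}s^{-a}$, where $s=\log(1+y)$ and $y^a$ is single-valued.
Lemma~\ref{lem.poly} now shows that $s^{-a}$ is a polynomial, so
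$-a\in\Z_{\ge0}$.

\subsection{An entire function}

The method also applies to some convergent series. We show that
\[
J(z)=\sum_{n\ge1}\frac{z^{n-1}}{n^n}=\int_0^\infty e^{zTe^{-T}}e^{-T}\,dT
\]
is not D-algebraic over $\C(z)$.

Put $y=e^{-1}-Te^{-T}$, and let $\psi$ be the distribution function of $y$
under the measure $e^{-T}dT$ on $T>0$. Then $e^{-z/e}J(z)/z$ is the Laplace
transform of $\psi$. Suppose that $J$ is D-algebraic. Since the Laplace
transform is injective, the germ of $\psi$ at $0$ is $\partial$-algebraic.

Take $G=e^{-T}$ on the cone surface of Section~\ref{sec.trees}. Let $v$ be a
vertex over $T=1$, framed so that the argument $0$ corresponds to $T>1$. Then
$g_v=-\psi$ near $0$, and $\rho g_v=-g_v$. The ray of argument $0$ reaches a
vertex $w$ over $T=\infty$ after length $1/e$. The ray of argument $2\pi$
meets no vertex. So $\Delta_{0,1/e}\,g_v=g_w$, and $g_w$ is $\rho$-finite.

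Near $w$ we have $G=e^{-s}/T$, where $e^{-s}=Te^{-T}$. By
Lemma~\ref{lem.poly}, $1/T$ is a polynomial in $s$. This is false, because
$1/T$ is nonzero and tends to $0$ as $s\to+\infty$.

\begin{thebibliography}{99}

\bibitem{ADH} B. Adamczewski, T. Dreyfus and C. Hardouin, Hypertranscendence
and linear difference equations, J. Amer. Math. Soc. 34 (2021), 475--503.

\bibitem{BSV} J.F. Barbero G., J. Salas and E.J.S. Villase\~nor, Bivariate
generating functions for a class of linear recurrences: General structure,
J. Combin. Theory Ser. A 125 (2014), 146--165.

\bibitem{BerryHowls} M.V. Berry and C.J. Howls, Hyperasymptotics for integrals
with saddles, Proc. Roy. Soc. London A 434 (1991), 657--675.

\bibitem{BDR} A. Bostan, L. Di Vizio and K. Raschel, Differential
transcendence of Bell numbers and relatives: a Galois theoretic approach,
arXiv:2012.15292.

\bibitem{BH} M.R. Bridson and A. Haefliger, \emph{Metric Spaces of
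Non-Positive Curvature}, Springer, 1999.

\bibitem{Ecalle} J. \'Ecalle, \emph{Les fonctions r\'esurgentes}, I--III,
Publ. Math. d'Orsay, 1981--1985.

\bibitem{GKP} R.L. Graham, D.E. Knuth and O. Patashnik, \emph{Concrete
Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem{Katz} N.M. Katz, Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{Klazar} M. Klazar, Bell numbers, their relatives, and algebraic
differential equations, J. Combin. Theory Ser. A 102 (2003), 63--87.

\bibitem{Mik} J. Mikusi\'nski, Remarks on the algebraic derivative in the
operational calculus, Studia Math. 19 (1960), 187--192.

\bibitem{MS} C. Mitschi and D. Sauzin, \emph{Divergent Series, Summability and
Resurgence I}, Lecture Notes in Math. 2153, Springer, 2016.

\bibitem{Pak} I. Pak, Complexity problems in enumerative combinatorics,
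Proc. ICM 2018; arXiv:1803.06636.

\bibitem{RSS} J.-P. Rolin, F. Sanz and R. Sch\"afke, Quasianalytic solutions
of differential equations and o-minimal structures, arXiv:math/0505073.

\bibitem{SS} J. Salas and A.D. Sokal, The Graham--Knuth--Patashnik recurrence:
Symmetries and continued fractions, Electron. J. Combin. 28 (2021);
arXiv:2008.03070.

\bibitem{Titchmarsh} E.C. Titchmarsh, The zeros of certain integral functions,
Proc. London Math. Soc. (2) 25 (1926), 283--302.

\bibitem{Wright} E.M. Wright, The asymptotic expansion of the generalized
Bessel function, Proc. London Math. Soc. (2) 38 (1935), 257--270.

\end{thebibliography}

\end{document}
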